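\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,enumitem}
\usepackage[margin=1in]{geometry}
\swapnumbers
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Fun}{Fun}
\newcommand{\id}{\operatorname{id}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}

\title{The realization problem for $\operatorname{Ext}$-algebras of standard modules over BGG algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

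\begin{document}
\begin{abstract}
We determine which $A_\infty$-algebras occur as the $\operatorname{Ext}$-algebra of a set of standard modules over a quasi-hereditary algebra with a duality. A finite-dimensional directed $A_\infty$-algebra occurs if and only if it is non-negatively graded and its off-diagonal components have Euler characteristic zero. The quasi-hereditary algebra can then be chosen standard Koszul. We also solve the problem for quasi-hereditary orders in semisimple algebras, and we characterize the admissible subcategories of derived categories of BGG algebras. As applications, we obtain Koszul BGG algebras with no semisimple deformation and Koszul BGG algebras whose derived categories contain phantoms.
\end{abstract}
\maketitle

\section{Introduction}
Highest weight categories and quasi-hereditary algebras go back to Cline, Parshall and Scott \cite{CPS88}. The motivating examples, blocks of category $\mathcal{O}$ and Schur algebras, have more structure than the axioms require. They carry a duality fixing the simple modules, which makes them BGG algebras in the sense of Irving \cite{Irv}. They are specializations of orders in semisimple algebras, which is the origin of Jantzen filtrations. Blocks of $\mathcal{O}$ are also standard Koszul, meaning that their standard modules have linear projective resolutions.

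By work of Koenig, K\"ulshammer and Ovsienko \cite{KKO}, a quasi-hereditary algebra can be rebuilt, up to Morita equivalence, from the $A_\infty$-algebra $\Ext^\ast(\Delta,\Delta)$ of its standard modules. Klamt and Stroppel \cite{KS} studied this structure for certain parabolic blocks of $\mathcal{O}$, and Thuresson \cite{Thu} described it for the dual extension algebras of Xi \cite{Xi}. In the latter case it is very constrained. For instance, the higher multiplications vanish when the algebra is standard Koszul \cite[Section~6.1]{Thu}. Bodzenta and K\"ulshammer \cite{BK} found restrictions of another kind for curve-like algebras. One would like to know which $A_\infty$-structures can occur at all, and what is forced by a duality, by Koszulity or by a semisimple deformation.

For the collection of \emph{all} standard modules, and with no duality required, there is a criterion. A full exceptional sequence consists of the standard objects of a highest weight category exactly when neither it nor its dual sequence has negative extensions \cite{BB}. The second condition does not pass to subsequences, so it does not tell us how a given set of standard modules can interact inside a large algebra. The standardization of Dlab and Ringel \cite{DR} does not tell us either, since it preserves $\Hom$ and $\Ext^1$ but changes the higher extensions. This is the problem we solve.

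Let $K$ be any field. A finite-dimensional minimal $A_\infty$-algebra $E=\bigoplus_{i,j=1}^n E(i,j)$ over $K^n$ is \emph{directed} if $E(i,i)=K$ and $E(i,j)=0$ for $i>j$. Our results are the following.

\begin{enumerate}[label=(\Alph*)]
\item Let $E$ be directed. There are a BGG algebra $\Lambda$, weights $\omega_1<\dots<\omega_n$ and an $A_\infty$-isomorphism over $K^n$
\[
E\cong \Ext^\ast_\Lambda\Big(\bigoplus_{i}\Delta(\omega_i),\bigoplus_i\Delta(\omega_i)\Big)
\]
if and only if $E^{k}=0$ for $k<0$ and $\sum_k(-1)^k\dim E^k(i,j)=0$ for all $i<j$. In that case $\Lambda$ can be chosen standard Koszul. If no duality is required, the first condition alone is necessary and sufficient.

\item Let $R$ be a principal ideal domain. A directed dg category over $R$ is realized by standard modules over a BGG order in a semisimple algebra if and only if its off-diagonal cohomology is torsion and lies in positive degrees.

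\item A smooth and proper dg category $\A$ is an admissible subcategory of the derived category of a BGG algebra if and only if the class of its diagonal bimodule is a sum of squares,
\[
[\id_\A]=\sum_s\,[A_s\otimes A_s^\vee]\qquad\text{for some objects } A_s\in\A.
\]
Again, the BGG algebra can be chosen standard Koszul.
\end{enumerate}

Thus the vanishing of Euler characteristics, which is a form of BGG reciprocity, is the only general constraint that duality and Koszulity put on these $A_\infty$-structures. The algebras we construct have many weights besides $\omega_1,\dots,\omega_n$. This cannot be avoided, since an algebra with only two weights has $\Ext^{2}(\Delta,\Delta)=0$. We make no claim about which structures occur in $\mathcal{O}$ or in Schur algebras themselves.

The proofs add one weight at a time, as in the inductive constructions of Mirollo and Vilonen \cite{MV} and of K\"onig and Xi \cite{KX}. The difficulty is that a single new weight can only be glued in along a self-dual complex with two terms. We show that, after inserting auxiliary weights, any complex in non-negative degrees with Euler class zero can serve as gluing datum. The auxiliary weights come from tensor products with extended zigzag algebras and, in the Koszul case, with dual extension algebras. The closest predecessor of (C) is Efimov's embedding of phantoms into categories with a full exceptional sequence \cite{Efi}. Here we also have to control the Euler form of the ambient category.

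Section~2 collects conventions and standard facts. In Section~3 we determine the possible gluing data, and in Section~4 we prove a version of this result for standard Koszul algebras. Statements (A) and (B) are proved in Section~5, and (C) in Section~6. Section~7 contains applications.

\section{Notation and setup}
Throughout, $R$ is a principal ideal domain, possibly a field, with field of fractions $\mathbb{F}$. Tensor products are over $R$ and are derived. Modules are finitely generated left modules, and a \emph{lattice} is a module which is free over $R$. Paths are composed from right to left.

We write $\D(\Lambda)$ for the bounded derived category of $\Lambda$, with its dg enhancement. Functors between dg categories are quasi-functors, that is, they are given by bimodules. In particular, natural transformations have cones, and pullbacks and pushouts are meant in the homotopy sense. An object is \emph{filtered} by certain objects if it is a finite iterated extension of them.

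\begin{definition}
A \emph{quasi-hereditary algebra} is an $R$-algebra $\Lambda$ with a decomposition $1=\sum e_\lambda$ into orthogonal idempotents, indexed by a finite totally ordered set of \emph{weights}, subject to the following condition. For each $\lambda$, the quotient $\Lambda_{\leq\lambda}$ by the ideal generated by all $e_\mu$ with $\mu>\lambda$ is free of finite rank over $R$, we have $e_\lambda\Lambda_{\leq\lambda}e_\lambda=R$, and the multiplication map $\Lambda_{\leq\lambda}e_\lambda\otimes e_\lambda\Lambda_{\leq\lambda}\to\Lambda_{\leq\lambda}$ is injective. The \emph{standard} and \emph{costandard} modules are
\[
\Delta(\lambda)=\Lambda_{\leq\lambda}e_\lambda\quad\text{and}\quad \nabla(\lambda)=\Hom_R(e_\lambda\Lambda_{\leq\lambda},R).
\]
A \emph{BGG algebra} is a quasi-hereditary algebra with an $R$-linear anti-involution $a\mapsto a^\ast$ fixing every $e_\lambda$. It is \emph{generically semisimple} if $\Lambda\otimes\mathbb{F}$ is semisimple.
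\end{definition}

These algebras are split quasi-hereditary in the sense of \cite{CPS90,Rou}. We use the following standard facts; see \cite[Section~4]{Rou}.
\begin{enumerate}[label=(F\arabic*)]
\item The global dimension of $\Lambda$ is finite. We have $\RHom(\Delta(\lambda),\nabla(\mu))=R$ if $\lambda=\mu$, and this complex is zero otherwise. Moreover, $\RHom(\Delta(\lambda),\Delta(\lambda))=R$.
\item The identity functor of $\D(\Lambda)$ is filtered by the functors $\nabla(\lambda)\otimes\RHom(\Delta(\lambda),-)$, each occurring once. This comes from the filtration of the bimodule $\Lambda$ by the bimodules $\Delta(\lambda)\otimes e_\lambda\Lambda_{\leq\lambda}$.
\item The inflation functor $\D(\Lambda_{\leq\lambda})\to\D(\Lambda)$ is fully faithful.
\item If $\Lambda$ and $A$ are quasi-hereditary or BGG, then so is $\Lambda\otimes A$. Its weights $(\lambda,a)$ are ordered first by $a$ and then by $\lambda$, and its standard and costandard modules are the tensor products of those of the factors.
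\end{enumerate}

Let $\chi(X,Y)$ be the alternating sum of the ranks of the $R$-modules $\Hom(X,Y[k])$. A BGG algebra has a duality $Y\mapsto Y^\circ=\Hom_R(Y,R)$ on lattices, which extends to $\D(\Lambda)$ and exchanges $\Delta(\lambda)$ and $\nabla(\lambda)$. By (F2), the numbers $\chi(\Delta(\lambda),Y)$ are related to the ranks of the $e_\nu Y$ by a unitriangular matrix. The duality preserves these ranks, so
\begin{equation}\label{eq:euler}
\chi(\Delta(\lambda),\Delta(\mu))=\chi(\Delta(\lambda),\nabla(\mu))=\delta_{\lambda\mu}.
\end{equation}
A bilinear form on a module is \emph{invariant} if $\langle ax,y\rangle=\langle x,a^\ast y\rangle$. Each $\Delta(\lambda)$ has a symmetric invariant form, given by $x^\ast y=\langle x,y\rangle e_\lambda$. The algebra is generically semisimple if and only if all these forms are non-degenerate over $\mathbb{F}$, and the $\Delta(\lambda)\otimes\mathbb{F}$ are then the simple modules over $\Lambda\otimes\mathbb{F}$ \cite{GL}.

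\begin{definition}
An object $X$ of $\D(\Lambda)$ or of $\D(R)$ is \emph{positive} if $H^k(X)=0$ for $k<0$ and $H^0(X)$ is torsion-free over $R$.
\end{definition}

By truncating a projective resolution, one sees that $X$ is positive if and only if it is isomorphic to a bounded complex of lattices in degrees $\geq0$. Positive objects are closed under extensions and under tensoring with positive objects of $\D(R)$. By (F2), an object $X$ is positive if and only if every $\RHom(\Delta(\lambda),X)$ is positive.

\begin{definition}
A quasi-hereditary algebra $\Lambda'$ is an \emph{enlargement} of $\Lambda$ if $\Lambda=\Lambda'_{\leq\lambda}$ for some $\lambda$. For BGG algebras, we require the involutions to agree. The weights of $\Lambda$ are called \emph{old} and the others \emph{new}. We regard $\D(\Lambda)$ as a subcategory of $\D(\Lambda')$, and write
\[
\pi=\RHom_{\Lambda'}(\Lambda,-):\D(\Lambda')\to\D(\Lambda)
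\]
for the right adjoint of the inclusion. A $\Lambda'$-lattice $Y$ is \emph{remote} from $\Lambda$ if $\RHom(Y,W)=0$ for all $W\in\D(\Lambda)$.
\end{definition}

Enlargements can be composed, and so can the functors $\pi$. Remote lattices are closed under extensions. If $0$ is the smallest weight of $A$, then $\Lambda\otimes A$ is an enlargement of $\Lambda$, with $\pi=\RHom_A(\Delta(0),-)$.

\begin{lemma}\label{lem:remote}
Let $\Lambda'$ be an enlargement of $\Lambda$ and let $Y$ be a $\Lambda'$-lattice.
\begin{enumerate}[label=$(\roman*)$]
\item If $\omega$ is a new weight, then $\Delta(\omega)$ is remote and $\pi\nabla(\omega)=0$.
\item The cone $Q$ of the counit $\pi Y\to Y$ is positive, and $\pi Q=0$.
\item For BGG algebras, $Y$ is remote if and only if $\pi(Y^\circ)=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
The old standard modules generate $\D(\Lambda)$, and so do the old costandard modules. Hence $(i)$ follows from (F1). In $(ii)$, we have $\pi Q=0$ by (F3). So $\RHom(\Delta(\lambda),Q)$ vanishes for old $\lambda$, and by $(i)$ it equals $\RHom(\Delta(\lambda),Y)$ for new $\lambda$. In both cases it is positive. Finally, $(iii)$ follows from $\RHom(Y,W)\cong\RHom(W^\circ,\pi(Y^\circ))$.
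\end{proof}

\section{Enlargements of BGG algebras}
For a new weight $\omega$, the object $\pi\Delta(\omega)$ records all extensions from old modules to $\Delta(\omega)$. In this section, we determine which objects arise in this way.

\begin{example}\label{ex:zigzag}
For $m\geq1$ and $t\in R$, let $A_m(t)$ be given by the quiver with vertices $0,\dots,m$ and arrows $u:a\to a+1$ and $d:a+1\to a$, subject to the relations
\[
u^2=0,\qquad d^2=0,\qquad (ud+du)e_a=te_a\quad\text{for } 1\leq a\leq m.
\]
We use the last relation to rewrite $ud$. The overlaps $uud$ and $udd$ resolve, so the paths of the forms $e_a,u,d,du$ are a basis. It follows that $A_m(t)$ is a BGG algebra with $u^\ast=d$. We have $\Delta(0)=R$. For $a\geq1$, the module $\Delta(a)$ has basis $e_a,de_a$ and Gram matrix $\operatorname{diag}(1,t)$. Thus $A_m(t)$ is generically semisimple if $t\neq0$.

Put $P(a)=A_m(t)e_a$. Right multiplication by $u$ gives resolutions
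\[
0\to P(m)\to\dots\to P(a+1)\to P(a)\to\Delta(a)\to0.
\]
A module $Y$ over $\Lambda\otimes A_m(t)$ consists of $\Lambda$-modules $Y_0,\dots,Y_m$ with maps $u$ and $d$ between them. The resolution of $\Delta(0)$ shows that
\begin{equation}\label{eq:pi}
\pi Y\cong\big(Y_0\xrightarrow{u}Y_1\xrightarrow{u}\cdots\xrightarrow{u}Y_m\big).
\end{equation}
\end{example}

Without a duality, this already settles the question.

\begin{proposition}\label{prop:noduality}
Let $\Lambda$ be quasi-hereditary and let $X\in\D(\Lambda)$ be positive. Then $X\cong\pi\Delta(\omega)$ for a new weight $\omega$ of some enlargement.
\end{proposition}
\begin{proof}
Represent $X$ by a complex of lattices $(X^\bullet,\partial)$ in degrees $0,\dots,m$. Define a lattice $Y$ over $\Lambda_1=\Lambda\otimes A_m(0)$ by $Y_a=X^a$, $u=\partial$ and $d=0$. Then $\pi Y\cong X$. The algebra $\left(\begin{smallmatrix}\Lambda_1&Y\\0&R\end{smallmatrix}\right)$ is an enlargement of $\Lambda_1$ with one new weight $\omega$, and there is an exact sequence $0\to Y\to\Delta(\omega)\to\nabla(\omega)\to0$. Now apply $\pi$.
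\end{proof}

For the rest of this section, all algebras and enlargements are BGG. For $t\in R$, let $V_t$ be the complex $R\xrightarrow{t}R$ in degrees $0$ and $1$. The $R$-dual of $V_t[1]$ is isomorphic to $V_t$.

\begin{lemma}\label{lem:basic}
Let $Z\in\D(\Lambda)$ be positive and let $t\in R$. For large $m$, there is a lattice $Y$ over $\Lambda\otimes A_m(t)$, remote from $\Lambda$, such that $\pi Y\cong Z\otimes V_t$.
\end{lemma}
\begin{proof}
Represent $Z$ by a complex of lattices $(Z^\bullet,\partial)$ in degrees $0,\dots,m-1$. Put
\[
Y_a=Z^a\oplus Z^{a-1},\qquad u(z,z')=(\partial z,\,tz-\partial z'),\qquad d(z,z')=(z',0).
\]
Then $u^2=0$, $d^2=0$ and $ud+du=t$. By \eqref{eq:pi}, we have $\pi Y\cong Z\otimes V_t$. Also by \eqref{eq:pi}, the object $\pi(Y^\circ)$ is dual to the complex $(Y,d)$, which is split exact. So $Y$ is remote.
\end{proof}

The next lemma is the main step. To lift a morphism from $\pi Y$ to $Y$, we change its target in a way which $\pi$ does not detect and which preserves positivity.

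\begin{lemma}\label{lem:extension}
Let $Z\otimes V_t\to X'\to X\xrightarrow{c}Z\otimes V_t[1]$ be a triangle in $\D(\Lambda)$ with $Z$ positive. Suppose that $X\cong\pi Y$, where $Y$ is a lattice over an enlargement $\Lambda_1$ and is remote from $\Lambda$. Then, for large $m$, we have $X'\cong\pi Y'$ for a lattice $Y'$ over $\Lambda_1\otimes A_m(t)$ which is remote from $\Lambda$.
\end{lemma}
\begin{proof}
Consider the triangle $Q[-1]\xrightarrow{\delta}X\to Y\to Q$ in $\D(\Lambda_1)$. By duality for the complex $V_t[1]$, the composite $c\delta$ corresponds to a morphism $Q[-1]\otimes V_t\to Z$. Complete this to a triangle
\begin{equation}\label{eq:ztilde}
Q[-1]\otimes V_t\to Z\xrightarrow{\ j\ }\widetilde{Z}\to Q\otimes V_t.
\end{equation}
By Lemma~\ref{lem:remote}, the object $\widetilde Z$ is positive and $\pi(j)$ is an isomorphism. By construction, $(j\otimes1)c\delta=0$. Hence $(j\otimes 1)c$ extends to a morphism $\tilde c:Y\to\widetilde Z\otimes V_t[1]$, and $\pi(\tilde c)$ is identified with $c$.

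Put $\Lambda_2=\Lambda_1\otimes A_m(t)$ and let $\pi_1:\D(\Lambda_2)\to\D(\Lambda_1)$ be the projection. Lemma~\ref{lem:basic} gives a $\Lambda_2$-lattice $U$, remote from $\Lambda_1$, with $\pi_1U\cong\widetilde Z\otimes V_t$. By adjunction, $\tilde c$ corresponds to a morphism $Y\to U[1]$, that is, to an exact sequence
\[
0\to U\to Y'\to Y\to0.
\]
Both ends are remote from $\Lambda$, so $Y'$ is too. The projection to $\D(\Lambda)$ takes this sequence to a triangle with connecting morphism $c$. Thus $\pi Y'\cong X'$.
\end{proof}

To turn a remote lattice into a standard module, we use a special case of the constructions in \cite{MV,KX}.

\begin{lemma}\label{lem:weight}
Let $Y$ be a lattice over an enlargement $\Lambda_1$ of $\Lambda$, remote from $\Lambda$. There is an enlargement $\Lambda^+$ of $\Lambda_1$ by one weight $\omega$ such that $\pi\Delta(\omega)\cong\pi Y$ in $\D(\Lambda)$. If $\Lambda_1$ is generically semisimple, then $\Lambda^+$ can be chosen generically semisimple.
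\end{lemma}
\begin{proof}
Choose a symmetric invariant form on $Y$, for instance the zero form. Extend it to $M=Rv\oplus Y$ by $\langle v,v\rangle=1$ and $\langle v,Y\rangle=0$, and let all of $\Lambda_1$ annihilate $v$. Put $\Lambda^+=\Lambda_1\oplus(M\otimes M)$, with
\[
(x\otimes y)(x'\otimes y')=\langle y,x'\rangle\, x\otimes y',\qquad a(x\otimes y)=ax\otimes y,\qquad (x\otimes y)a=x\otimes a^\ast y
\]
for $a\in\Lambda_1$. This product is associative because the form is invariant. The unit is $1_{\Lambda_1}+e_\omega$, where $e_\omega=v\otimes v$, and the involution extends by $(x\otimes y)^\ast=y\otimes x$. We have
\[
e_\omega\Lambda^+e_\omega=Re_\omega,\qquad \Lambda^+e_\omega=M\otimes v,\qquad e_\omega\Lambda^+=v\otimes M,\qquad \Lambda^+e_\omega\Lambda^+=M\otimes M.
\]
So $\Lambda^+$ is an enlargement of $\Lambda_1$, with $\Delta(\omega)\cong M$.

The form defines a homomorphism $\Delta(\omega)\to\nabla(\omega)$, which we view as a complex $C$ in degrees $0$ and $1$. Since $e_\omega C$ is acyclic, $C$ lies in $\D(\Lambda_1)$. Multiplication by the idempotent $1_{\Lambda_1}$, followed by restriction to $\Lambda_1$, is left inverse to inflation. Hence $C$ is isomorphic to the complex of $\Lambda_1$-modules $Y\to Y^\circ$. As $\pi\nabla(\omega)=0$ and $\pi(Y^\circ)=0$, we get $\pi\Delta(\omega)\cong\pi C\cong\pi Y$.

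If $\Lambda_1$ is generically semisimple, then $Y\otimes\mathbb{F}$ is a direct sum of modules $\Delta(\lambda)\otimes\mathbb{F}$, so it has a non-degenerate symmetric invariant form. We clear denominators and use this form. Then the form on $\Delta(\omega)$ is non-degenerate over $\mathbb{F}$, and $\Lambda^+$ is generically semisimple.
\end{proof}

\begin{theorem}\label{thm:gluing}
Let $\Lambda$ be a BGG algebra and let $X\in\D(\Lambda)$. The following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item We have $X\cong\pi\Delta(\omega)$ for a new weight $\omega$ of some BGG enlargement $\Lambda'$.
\item The object $X$ is positive, and $\chi(\Delta(\lambda),X)=0$ for all $\lambda$.
\end{enumerate}
If, in addition, $\Lambda$ is generically semisimple and $X$ has torsion cohomology, then $\Lambda'$ can be chosen generically semisimple.
\end{theorem}
\begin{proof}
If $(i)$ holds, then $\RHom(\Delta(\lambda),X)\cong\RHom(\Delta(\lambda),\Delta(\omega))$, and $(ii)$ follows using \eqref{eq:euler}.

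Assume $(ii)$. By (F2), $X$ is filtered by the objects $\nabla(\lambda)\otimes C_\lambda$, where $C_\lambda=\RHom(\Delta(\lambda),X)$ is positive and has Euler characteristic zero. Since $R$ is a principal ideal domain, $C_\lambda$ is a direct sum of complexes of two types:
\[
V_t[-a]\quad(t\neq0,\ a\geq0),\qquad\text{and}\qquad R[-a]\oplus R[-b]\quad(0\leq a<b,\ b-a\text{ odd}).
\]
A complex of the second type is quasi-isomorphic to
\[
R\xrightarrow{0}R\xrightarrow{1}R\xrightarrow{0}\cdots\xrightarrow{1}R\xrightarrow{0}R,
\]
placed in degrees $a,\dots,b$. It is therefore filtered by $V_0[-a],V_0[-a-2],\dots,V_0[-b+1]$.

It follows that $X$ is filtered by objects $Z\otimes V_t$, with $Z=\nabla(\lambda)[-a]$ positive. Starting from $Y=0$ and applying Lemma~\ref{lem:extension} once for each of them, we find a remote lattice $Y$ with $\pi Y\cong X$. Lemma~\ref{lem:weight} now gives $(i)$.

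If $X$ has torsion cohomology, then only summands of the first type occur. We then tensor only with algebras $A_m(t)$ for $t\neq0$, and this preserves generic semisimplicity.
\end{proof}

\section{Koszulity}
In this section, $R=K$ is a field. A BGG algebra is \emph{graded} if it has a non-negative grading, preserved by the involution, whose degree zero part is spanned by the $e_\lambda$. We work with graded modules. The shift $\langle j\rangle$ raises internal degrees by $j$, and $\ext$ denotes extensions in the graded category. The duality reverses degrees. The simple module $L(\lambda)$, the top of $\Delta(\lambda)$ and the socle of $\nabla(\lambda)$ lie in degree zero.

The algebra is \emph{standard Koszul} if its standard modules have linear projective resolutions. Such an algebra is Koszul \cite{ADL}. We call a graded module $Y$ \emph{pure} if
\[
\ext^k(Y,\nabla(\lambda)\langle j\rangle)=0\qquad\text{for all $\lambda$ and all } j\neq k.
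\]
Standard modules are pure. Purity is preserved by extensions and, by the K\"unneth formula, by outer tensor products. By duality, $\Lambda$ is standard Koszul if and only if every $L(\lambda)$ is pure. In particular, a tensor product of standard Koszul algebras is standard Koszul.

The algebra $A_m(0)$, graded by path length, is standard Koszul by Example~\ref{ex:zigzag}. We need one more family.

\begin{example}
Let $H_r$ have the same quiver as $A_r(0)$, with the relations $ud=0$ only. This is the dual extension algebra of the linearly oriented path algebra on $0,\dots,r$; compare \cite[Section~2]{Thu}. It is a graded BGG algebra. The module $\Delta(b)$ has basis $e_b,de_b,\dots,d^be_b$, and there are resolutions
\[
0\to P(b+1)\langle1\rangle\to P(b)\to\Delta(b)\to0,
\]
where $P(r+1)=0$. So $H_r$ is standard Koszul. For a module $Y$ over $\Lambda\otimes H_r$, we have $\pi Y\cong(Y_0\xrightarrow{u}Y_1\langle-1\rangle)$.
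\end{example}

We say that a bounded complex $Z$ of graded modules is \emph{$p$-deep} if it is positive and each $H^a(Z)$ lies in internal degrees $\geq p-a$. This property is closed under extensions. The complex
\[
V=K\langle1\rangle\oplus K\langle-1\rangle[-1]
\]
will replace $V_0$. The dual of $V[1]$ is $V$, and tensoring with $V$ preserves $p$-deep objects.

\begin{lemma}\label{lem:pure}
Let $\Lambda$ be standard Koszul and let $Z$ be $0$-deep. Over some standard Koszul enlargement, there is a remote pure module $Y$, lying in non-negative degrees, such that $\pi Y\cong Z\otimes V$.
\end{lemma}
\begin{proof}
Represent $Z$ by a complex $(Z^\bullet,\partial)$ in cohomological degrees $0,\dots,m$. In $Z^a$, take the sum of all components of internal degree $>-a$ and of a complement to the boundaries in internal degree $-a$, chosen stable under the $e_\lambda$. These submodules form a subcomplex. It is quasi-isomorphic to $Z$ because $Z$ is $0$-deep. So we may assume that $Z^a$ lies in internal degrees $\geq-a$.

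Define a graded module $M$ over $\Lambda_1=\Lambda\otimes A_m(0)$ by $M_a=Z^a\langle a\rangle$, $u=\partial$ and $d=0$. Then $\pi M\cong Z$, and $M$ lies in degrees $0,\dots,r-1$ for some $r$. Let $M^{\geq b}$ be the submodule consisting of the degrees $\geq b$. Define a graded module $Y$ over $\Lambda_1\otimes H_r$ by
\[
Y_c=M^{\geq c-1}\langle1-c\rangle\quad\text{for } 0\leq c\leq r,
\]
with $u=0$ and with $d$ given by the inclusions. The projection of $Y$ to $\D(\Lambda_1)$ is $M\otimes V$, so its projection to $\D(\Lambda)$ is $Z\otimes V$. Since $d:Y_1\to Y_0$ is bijective, $Y$ is remote by Lemma~\ref{lem:remote}.

The filtration of $M$ by the $M^{\geq b}$ induces a filtration of $Y$ with subquotients
\[
(M^{\geq b}/M^{\geq b+1})\langle-b\rangle\otimes\Delta(b+1).
\]
The first factor is semisimple and lies in degree zero. So these subquotients are pure and lie in non-negative degrees, and the same holds for $Y$.
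\end{proof}

\begin{theorem}\label{thm:koszul}
Let $\Lambda$ be a standard Koszul BGG algebra. Let $X$ be a positive complex of graded modules such that
\[
\sum_k(-1)^k\dim\ext^k(\Delta(\lambda)\langle j\rangle,X)=0\qquad\text{for all $\lambda$ and $j$}.
\]
Then $X\cong\pi\Delta(\omega)\langle-N\rangle$ for some integer $N$ and a new weight $\omega$ of some standard Koszul BGG enlargement.
\end{theorem}
\begin{proof}
As in the proof of Theorem~\ref{thm:gluing}, $X$ is filtered by objects $\nabla(\lambda)\langle j\rangle[-a]\otimes(K\oplus K[-1])$ with $a\geq0$. The complex $K\oplus K[-1]$ is an extension of
\[
V\langle-1\rangle=K\oplus K\langle-2\rangle[-1]\quad\text{by}\quad V\langle-1\rangle[-1]=K[-1]\oplus K\langle-2\rangle[-2],
\]
where the connecting morphism is the identity on $K\langle-2\rangle[-1]$. Hence $X$ is filtered by objects $Z\otimes V$ with $Z$ positive. After raising all internal degrees sufficiently, we may assume that each $Z$ is $1$-deep. Every iterated extension of the objects $Z\otimes V$ is then $1$-deep as well.

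We claim that $X\cong\pi Y$, where $Y$ is a remote pure module in non-negative degrees over a standard Koszul enlargement $\Lambda_1$. We induct on the length of the filtration, following the proof of Lemma~\ref{lem:extension}. Suppose that such a module $Y$ has been found for the previous stage. Since $\pi Y$ is $1$-deep and $Y$ lies in non-negative degrees, the positive object $Q=\operatorname{cone}(\pi Y\to Y)$ is $0$-deep. The object $\widetilde Z$ in \eqref{eq:ztilde} is an extension of $Q\otimes V$ by $Z$, so it is $0$-deep too. We may therefore take $U$ from Lemma~\ref{lem:pure} instead of Lemma~\ref{lem:basic}. The resulting extension of $Y$ by $U$ is remote, pure and in non-negative degrees. This proves the claim.

Now apply Lemma~\ref{lem:weight} to $Y\langle1\rangle$, with the zero form and with $v$ in degree zero. Then $\Lambda^+$ is a graded BGG algebra, $\pi\Delta(\omega)\cong X\langle1\rangle$, and there is an exact sequence
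\[
0\to Y\langle1\rangle\to\Delta(\omega)\to L(\omega)\to0.
\]
It remains to show that $\ext^k(L(\mu),\nabla(\lambda)\langle j\rangle)=0$ over $\Lambda^+$ for $j\neq k$. If $\lambda$ and $\mu$ are weights of $\Lambda_1$, this follows from (F3). If $\lambda=\omega$, it holds because $\nabla(\omega)$ is injective. If $\mu=\omega\neq\lambda$, the exact sequence identifies this group with $\ext^{k-1}(Y,\nabla(\lambda)\langle j-1\rangle)$, which vanishes because $Y$ is pure.
\end{proof}

\section{$A_\infty$-structures on $\operatorname{Ext}$-algebras of standard modules}
\begin{definition}
A dg category $\E$ over $R$ with objects $1,\dots,n$ is \emph{directed} if each morphism complex $\E(i,j)$ is perfect over $R$, the complex $\E(i,j)$ is acyclic for $i>j$, and the units $R\to\E(i,i)$ are quasi-isomorphisms. We say that $\E$ is \emph{realized over} $\Lambda$ if there are weights $\omega_1<\dots<\omega_n$ and a fully faithful functor $\Psi:\E\to\D(\Lambda)$ with $\Psi(i)\cong\Delta(\omega_i)$.
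\end{definition}

Over a field, every directed $A_\infty$-algebra $E$ is the minimal model of a directed dg category, and a realization of that category amounts to an $A_\infty$-isomorphism as in (A). So the following theorem contains both (A) and (B).

\begin{theorem}\label{thm:main}
Let $\E$ be a directed dg category over $R$.
\begin{enumerate}[label=$(\roman*)$]
\item $\E$ is realized over a quasi-hereditary algebra if and only if every $\E(i,j)$ is positive.
\item $\E$ is realized over a BGG algebra if and only if, for all $i<j$, the complex $\E(i,j)$ is positive and has Euler characteristic zero. If $R$ is a field, the algebra can then be chosen standard Koszul.
\item $\E$ is realized over a generically semisimple BGG algebra if and only if, for all $i<j$, the cohomology of $\E(i,j)$ is torsion and lies in degrees $\geq1$.
\end{enumerate}
\end{theorem}
\begin{proof}
The conditions are necessary. Indeed, standard modules are lattices, they satisfy \eqref{eq:euler} over a BGG algebra, and over a generically semisimple one they become pairwise non-isomorphic simple modules after tensoring with $\mathbb{F}$.

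For sufficiency, we construct algebras $\Lambda_j$ of the required kind and functors $\Psi_j:\E\to\D(\Lambda_j)$, for $0\leq j\leq n$, with the following properties.
\begin{enumerate}[label=(\alph*)]
\item There are weights $\omega_1<\dots<\omega_j$ such that $\Psi_j(i)\cong\Delta(\omega_i)$ for $i\leq j$.
\item The map $\E(i,l)\to\RHom(\Psi_j(i),\Psi_j(l))$ is a quasi-isomorphism for $i\leq j$ and all $l$.
\item The functor $\Psi_j$ is filtered by functors $Q_i\otimes\E(i,-)$, where $i\leq j$ and $Q_i$ is positive.
\end{enumerate}
We start with $\Lambda_0=R$ and $\Psi_0=0$. The functor $\Psi_n$ will be the realization.

Suppose that $\Psi=\Psi_{j-1}$ has been constructed. By (c), the object $\Psi(j)$ is filtered by the objects $Q_i\otimes\E(i,j)$ with $i<j$. So it is positive. In cases $(ii)$ and $(iii)$ it satisfies $\chi(\Delta(\lambda),\Psi(j))=0$ for all $\lambda$, and in case $(iii)$ its cohomology is torsion. By Proposition~\ref{prop:noduality} or Theorem~\ref{thm:gluing}, there are an enlargement $\Lambda_j$ of the required kind and a new weight $\omega_j$ with $\pi\Delta(\omega_j)\cong\Psi(j)$. Consider the triangle
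\[
Q_j[-1]\xrightarrow{\ \delta\ }\Psi(j)\to\Delta(\omega_j)\xrightarrow{\ q\ }Q_j.
\]
By Lemma~\ref{lem:remote}, the object $Q_j$ is positive and $\pi Q_j=0$. By the Yoneda lemma, $\delta$ defines a natural transformation $Q_j[-1]\otimes\E(j,-)\to\Psi$. We let $\Psi_j$ be its cone, so that there is a triangle of functors
\begin{equation}\label{eq:psi}
\Psi\to\Psi_j\to Q_j\otimes\E(j,-).
\end{equation}
Property (c) is clear. For $i<j$ we have $\Psi_j(i)\cong\Psi(i)$, since $\E(j,i)$ is acyclic. Moreover, $\Psi_j(j)\cong\operatorname{cone}(\delta)\cong\Delta(\omega_j)$. This proves (a).

For (b), first let $i<j$. Since $\pi Q_j=0$, we have $\RHom(\Psi(i),Q_j)=0$. So the first map in \eqref{eq:psi} identifies $\RHom(\Psi(i),\Psi(l))$ with $\RHom(\Psi_j(i),\Psi_j(l))$. By naturality, this is compatible with the maps from $\E(i,l)$, and (b) follows by induction.

Now let $i=j$. The module $\Delta(\omega_j)$ is remote from $\Lambda_{j-1}$. Hence $\RHom(\Delta(\omega_j),Q_j)$ is free of rank one on $q$, and the second map in \eqref{eq:psi} gives a quasi-isomorphism
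\[
\RHom(\Psi_j(j),\Psi_j(l))\to Rq\otimes\E(j,l).
\]
By naturality, its composite with the map in (b) is $x\mapsto q\otimes x$. This proves (b) and completes the induction.

For the last claim in $(ii)$, place $\E$ in internal degree zero and let the functors take values in complexes of graded modules. By (c), the object $\Psi(j)$ satisfies the hypothesis of Theorem~\ref{thm:koszul}. We use that theorem in place of Theorem~\ref{thm:gluing}, and $\Delta(\omega_j)\langle-N\rangle$ in place of $\Delta(\omega_j)$. Then every $\Lambda_j$ is standard Koszul. After forgetting the grading, (a) and (b) are proved exactly as above.
\end{proof}

\section{Admissible subcategories of derived categories of BGG algebras}
In this section, $R=K$ is a field, and a \emph{category} is the category of perfect modules over a smooth and proper dg algebra. For two categories $\A$ and $\B$, the functors $\A\to\B$ form the category $\Fun(\A,\B)$ of perfect bimodules, and every functor $F$ has a left adjoint $F^L$ and a right adjoint $F^R$ \cite{TV,Orl}. In particular, the image of a fully faithful functor is admissible.

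For $X\in\A$ and $W\in\B$, we write $W\otimes X^\vee$ for the functor $W\otimes\RHom(X,-)$. These functors generate $\Fun(\A,\B)$ as a thick subcategory. The class of $W\otimes X^\vee$ in the Grothendieck group depends biadditively on $[W]$ and $[X]$. We call a category \emph{Euclidean} if it has a full exceptional sequence $D_1,\dots,D_r$ with $\chi(D_i,D_j)=\delta_{ij}$.

\begin{lemma}\label{lem:thomason}
Every functor of class zero in $K_0(\Fun(\A,\B))$ is filtered by functors $W\otimes X^\vee$ with $[W]=0$ and $[X]=0$.
\end{lemma}
\begin{proof}
The functors having such a filtration form a strictly full triangulated subcategory $\mathcal{N}$. Every $W\otimes X^\vee$ is a summand of $(W\oplus W[1])\otimes(X\oplus X[1])^\vee$, so every functor is a summand of an object of $\mathcal{N}$. By Thomason's theorem \cite[Theorem~2.1]{Tho}, a subcategory with this property contains every object whose class lies in the image of its Grothendieck group.
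\end{proof}

\begin{lemma}\label{lem:factor}
Suppose that $\Phi:\A\to\B$ is filtered by $W_1\otimes X_1^\vee,\dots,W_r\otimes X_r^\vee$, listed from the bottom. Then there are a category $\C$ with a full exceptional sequence $D_1,\dots,D_r$ and functors $F:\A\to\C$ and $G:\C\to\B$ such that
\begin{enumerate}[label=$(\roman*)$]
\item $GF\cong\Phi$,
\item $F^LD_i\cong X_i$, and $\chi(D_i,D_j)=\chi(X_i,X_j)$ for $i<j$,
\item $G$ is filtered by the functors $W_i\otimes D_i^\vee$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider the directed dg category whose morphism complex from $i$ to $j$ is $\A(X_i,X_j)$ for $i<j$, is $K$ for $i=j$, and is zero otherwise. Let $\C$ be its category of perfect right modules and let $D_i$ be the representable modules. Let $FM$ be the module $i\mapsto\A(X_i,M)$. Then $(ii)$ holds.

An iterated extension is isomorphic to a one-sided twisted complex \cite{BoKa}. So we may write $\Phi\cong(\bigoplus_i W_i\otimes X_i^\vee,\delta)$, where $\delta$ has components in $\B(W_j,W_i)\otimes\A(X_i,X_j)$ for $i<j$. The Maurer--Cartan equation for $\delta$ involves only morphisms of the directed category. Hence $G=(\bigoplus_i W_i\otimes D_i^\vee,\delta)$ is defined, and it satisfies $(i)$ and $(iii)$.
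\end{proof}

\begin{theorem}\label{thm:admissible}
For a category $\A$, the following are equivalent.
\begin{enumerate}[label=$(\roman*)$]
\item There is a fully faithful functor $\A\to\D(\Lambda)$ for some BGG algebra $\Lambda$.
\item There is such a functor with $\Lambda$ standard Koszul.
\item We have $[\id_\A]=\sum_s[A_s\otimes A_s^\vee]$ in $K_0(\Fun(\A,\A))$ for finitely many objects $A_s\in\A$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly $(ii)$ implies $(i)$. Let $F$ be a functor as in $(i)$. By \eqref{eq:euler}, the classes $[\Delta(\lambda)]=[\nabla(\lambda)]$ form an orthonormal basis of $K_0(\D(\Lambda))$. Since $F^RF\cong\id_\A$, the group $K_0(\A)$ embeds isometrically in this lattice, so its Euler form is symmetric and positive definite. By (F2), $\id_\A$ is filtered by the functors $F^R\nabla(\lambda)\otimes(F^L\Delta(\lambda))^\vee$. For every $M\in\A$, we have
\[
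\chi(M,F^R\nabla(\lambda))=\chi(FM,\nabla(\lambda))=\chi(\Delta(\lambda),FM)=\chi(M,F^L\Delta(\lambda)).
\]
So $[F^R\nabla(\lambda)]=[F^L\Delta(\lambda)]$, and $(iii)$ follows.

Now assume $(iii)$. It suffices to embed $\A$ in a Euclidean category. Indeed, we can shift the members of its exceptional sequence so that they have no negative extensions. Theorem~\ref{thm:main} then realizes them over a standard Koszul BGG algebra, and the realization extends to a fully faithful functor on the whole category. We construct the embedding in four steps.

\emph{Step 1: the Euler form of $\A$.} By $(iii)$, we have $x=\sum_s\chi(A_s,x)[A_s]$ for all $x\in K_0(\A)$. So the $[A_s]$ generate $K_0(\A)$, and their Gram matrix $g$ satisfies $g=g^Tg$. In particular, $g_{ss}=\sum_p g_{ps}^2$. As the entries are integers, $g$ is diagonal with entries $0$ and $1$. If $g_{ss}=0$, then $[A_s]=0$, and we discard $A_s$. The remaining classes form an orthonormal basis of $K_0(\A)$.

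\emph{Step 2: $\A$ is a retract of a Euclidean category.} The cone of the zero morphism $\bigoplus_s A_s\otimes A_s^\vee\to\id_\A$ has class zero. By Lemma~\ref{lem:thomason}, $\id_\A$ is therefore filtered by functors $W_i\otimes X_i^\vee$, among which each $A_s\otimes A_s^\vee$ occurs once and all the others have $[W_i]=[X_i]=0$. Lemma~\ref{lem:factor} gives a Euclidean category $\C$ and functors $F:\A\to\C$ and $G:\C\to\A$ with $GF\cong\id_\A$. By part $(iii)$ of that lemma, $[GD_i]=[W_i]=[X_i]$.

Put $S=G^L$. The isomorphism $\id_\A\to GF$ corresponds by adjunction to a morphism $\sigma:S\to F$. If $\varepsilon:F^LF\to\id_\A$ is the counit, then
\[
\theta=\varepsilon\circ F^L\sigma:F^LS\to\id_\A
\]
is the induced morphism between the left adjoints of $GF$ and $\id_\A$. So $\theta$ is an isomorphism.

Let $N$ be the cone of $\sigma$. We claim that $[N]=0$. Both Euler forms are symmetric, so for $M\in\A$ we have
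\[
\chi(D_i,SM)=\chi(SM,D_i)=\chi(M,GD_i)=\chi(X_i,M)=\chi(D_i,FM).
\]
Hence $\chi(N^LD_i,M)=0$ for all $M$, and $[N^LD_i]=0$. The identity of $\C$ is filtered by functors $T_i\otimes D_i^\vee$, where the $T_i$ form the dual exceptional sequence. So $N$ is filtered by the functors $T_i\otimes(N^LD_i)^\vee$, which proves the claim.

\emph{Step 3: gluing.} By Lemmas~\ref{lem:thomason} and~\ref{lem:factor}, we can write $N\cong G'F'$ with $F':\A\to\C'$ and $G':\C'\to\C$. Here $\C'$ is Euclidean, with exceptional sequence $(D'_l)$, and both $F'^L$ and $G'$ induce the zero map on Grothendieck groups. Let $\varepsilon':F'^LF'\to\id_\A$ be the counit. Define $B:\C'\to\C$ as the pullback of
\[
FF'^L\longrightarrow NF'^L=G'F'F'^L\longleftarrow G',
\]
where the second morphism comes from the unit. There is a triangle $SF'^L\to B\to G'$, so $B$ is zero on Grothendieck groups as well. The morphism $B\to FF'^L$, combined with $\varepsilon'$ and with $\varepsilon$, gives morphisms
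\[
\beta:BF'\to F\quad\text{and}\quad\gamma:F^LB\to F'^L.
\]

Let $\C''$ be the gluing of $\C$ and $\C'$ along $B$, as in \cite{KL,Orl}. Its objects are triples $(W,W',b)$ with $W\in\C$, $W'\in\C'$ and $b:BW'\to W$. The objects $(D_i,0,0)$, followed by the objects $(BD'_l,D'_l,\id)$, form a full exceptional sequence. The morphism complexes from the first group to the second are $\RHom(D_i,BD'_l)$, and these have Euler characteristic zero. So $\C''$ is Euclidean. Define
\[
F'':\A\to\C'',\qquad M\mapsto(FM,F'M,\beta_M).
\]

\emph{Step 4: $F''$ is fully faithful.} The left adjoint of $F''$ sends $(W,W',b)$ to the pushout of
\[
F^LW\xleftarrow{\ F^Lb\ }F^LBW'\xrightarrow{\ \gamma\ }F'^LW'.
\]
Therefore its counit is invertible if and only if the right-hand square in the following diagram is a pushout.
\[
\begin{CD}
F^LSF'^LF' @>>> F^LBF' @>{\gamma F'}>> F'^LF'\\
@V{F^LS\varepsilon'}VV @V{F^L\beta}VV @VV{\varepsilon'}V\\
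F^LS @>{F^L\sigma}>> F^LF @>{\varepsilon}>> \id_\A
\end{CD}
\]
The morphisms $S\varepsilon'$ and $\beta$ form part of a morphism from the triangle $SF'^LF'\to BF'\to G'F'$ to the triangle $S\to F\to N$. Its third component is the composite $G'F'\to G'F'F'^LF'\to G'F'$, which is the identity. Hence the left-hand square is a pushout. The two horizontal composites are $\theta F'^LF'$ and $\theta$, which are isomorphisms, so the outer rectangle is a pushout. It follows that the right-hand square is a pushout.
\end{proof}

\section{Applications}
We begin with two direct instances of Theorem~\ref{thm:main}. The first should be compared with the formality of $\Ext^\ast(\Delta,\Delta)$ for standard Koszul dual extension algebras.

\begin{example}
Let $\E'$ be any directed dg category over $K$ with no cohomology in negative degrees. Define $\E$ by $\E(i,j)=\E'(i,j)\otimes K[x]/(x^2)$ for $i<j$, where $x$ is closed of degree one. Then $\E$ satisfies the conditions of Theorem~\ref{thm:main}$(ii)$, and setting $x=0$ retracts it onto $\E'$. Thus every non-negatively graded directed $A_\infty$-algebra is an $A_\infty$-retract of the $\Ext$-algebra of a set of standard modules over a standard Koszul BGG algebra.
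\end{example}

\begin{example}
Let $G_1,\dots,G_m$ be finite abelian groups. Take $R=\mathbb{Z}$, $n=2$ and $\E(1,2)=\bigoplus_kG_k[-k]$. We obtain a BGG order in a product of matrix algebras over $\mathbb{Q}$, with two standard modules such that $\Ext^k(\Delta(\omega_1),\Delta(\omega_2))\cong G_k$ for $1\leq k\leq m$, and such that all other extension groups between them vanish.
\end{example}

The next result shows that a semisimple deformation, unlike Koszulity, is a real restriction.

\begin{corollary}
For every field $K$ and every odd $b\geq3$, there is a standard Koszul BGG algebra $\Lambda$ over $K$ with the following property. Let $R$ be a complete discrete valuation ring with residue field $K$, and let $\widetilde\Lambda$ be an $R$-algebra, free of finite rank, such that $\widetilde\Lambda\otimes K$ is Morita equivalent to $\Lambda$. Then $\widetilde\Lambda\otimes\mathbb{F}$ has global dimension at least $b$. In particular, it is not semisimple.
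\end{corollary}
\begin{proof}
Choose $\Lambda$ such that $\RHom(\Delta(\omega_1),\Delta(\omega_2))\cong K\oplus K[-b]$. A module $M$ over $\widetilde\Lambda\otimes K$ with $\Ext^2(M,M)=0$ lifts to a $\widetilde\Lambda$-lattice \cite{ADS}. So the two standard modules lift to lattices $M_1$ and $M_2$. The complex $\RHom(M_1,M_2)$ reduces to $K\oplus K[-b]$. Its minimal free model thus has one generator in degree $0$ and one in degree $b$, so its differential is zero. Hence $\Ext^b(M_1\otimes\mathbb{F},M_2\otimes\mathbb{F})\neq0$.
\end{proof}

For algebras of finite global dimension, the condition in Theorem~\ref{thm:admissible} is numerical.

\begin{corollary}
Let $A$ be a finite-dimensional $K$-algebra of finite global dimension with $A/\operatorname{rad}A\cong K^n$. Then $\D(A)$ admits a fully faithful functor to the derived category of a BGG algebra if and only if the Cartan matrix of $A$ equals $D^TD$ for some $D\in\operatorname{GL}_n(\mathbb{Z})$.
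\end{corollary}
\begin{proof}
The condition on the Cartan matrix says that the Euler form has an orthonormal basis. This is necessary by Step~1 in the proof of Theorem~\ref{thm:admissible}. Conversely, if the classes $[A_s]$ form an orthonormal basis, then $\sum_s[A_s\otimes A_s^\vee]$ acts as the identity on $K_0(\D(A))$. The group $K_0(\Fun(\D(A),\D(A)))$ is generated by the classes $[P_i\otimes P_j^\vee]$, where the $P_i$ are the indecomposable projective modules. Since the Euler form is non-degenerate, this group acts faithfully on $K_0(\D(A))$. So condition $(iii)$ holds.
\end{proof}

Finally, recall that a \emph{phantom} is a non-zero admissible subcategory whose Grothendieck group vanishes.

\begin{corollary}
There is a standard Koszul BGG algebra over $\mathbb{C}$ whose derived category contains a phantom.
\end{corollary}
\begin{proof}
The derived category of the blow-up of $\mathbb{P}^2_{\mathbb{C}}$ in ten general points has a full exceptional sequence, and Krah proved that it contains a phantom $\A$ \cite[Theorem~1.1]{Kra}. The identity functor of the ambient category is filtered by functors $W\otimes X^\vee$. Composing with the inclusion of $\A$ and its right adjoint, we see that $\id_\A$ is filtered by such functors with $W,X\in\A$. Since $K_0(\A)=0$, we get $[\id_\A]=0$. So condition $(iii)$ of Theorem~\ref{thm:admissible} holds with the empty sum.
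\end{proof}

\end{document}
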